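# Refinement Modal Logics with Several Agents: Complexity and Succinctness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Refinement modal logic RML extends multi-agent modal logic with quantifiers $\exists_G$ over the ways in which a group $G$ of agents may acquire information. Bozzelli, van Ditmarsch and Pinchinat proved that satisfiability is $\mathrm{AExp_{Pol}}$-complete for one agent, and left the multi-agent case open. We show that it is Tower-complete, already for two agents, over each of the classes K, K45, KD45 and S5. Any single quantifier $\exists_G$ suffices for hardness, with exactly one exception: over K, the quantifier for the group of all agents yields an $\mathrm{AExp_{Pol}}$-complete logic. The lower bound adapts an encoding of numbers that withstands edge deletion, due to Bednarczyk, Demri, Fervari and Mansutti, to an operator that also duplicates worlds. We deduce that model checking RML is Tower-complete, that RML is non-elementarily more succinct than modal logic, and that arbitrary action model logic over S5 is Tower-hard.

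## 1 Introduction

Many modal logics have operators that evaluate a formula in a modified copy of the current model. In logics of knowledge and belief, the modification represents the arrival of information. Quantifying over it lets one ask whether the agents can be brought to a given state of knowledge (see the survey [7]). When the quantifier ranges over public announcements, satisfiability is undecidable [9].

Refinement modal logic RML [8, 5] quantifies over a larger family of changes and is better behaved. The formula $\exists_G\varphi$ says that $\varphi$ can be made true by duplicating worlds and then deleting edges of agents in $G$. Such quantifiers capture the effect of executing action models [10]. They can be eliminated, both over arbitrary models [5] and over the usual models of belief and knowledge [12, 11], so RML is decidable. However, each elimination may cost an exponential, and the resulting procedures are non-elementary.

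**Our motivations.** For one agent, this cost can be avoided. Bozzelli, van Ditmarsch and Pinchinat [6] proved that satisfiability is then $\mathrm{AExp_{Pol}}$-complete, and Achilleos and Lampis [1] placed the existential fragment in PSpace. The complexity with several agents, the setting for which the logic was designed, is left open in [6]. The complexity of model checking is raised in [5]. That paper also proves a non-elementary lower bound, but for the extension of RML with fixpoints. To our knowledge, no lower bound beyond $\mathrm{AExp_{Pol}}$ was known for multi-agent RML itself.

**Our contributions.** We determine the complexity of satisfiability for every finite set $\mathrm{Ag}$ of at least two agents and every choice of quantifiers (Theorems 3.4 and 4.10).

| Quantifiers | K | K45, KD45, S5 |
|---|---|---|
| only $\exists_{\mathrm{Ag}}$ | $\mathrm{AExp_{Pol}}$-complete | Tower-complete |
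| only $\exists_G$, for some $\emptyset\ne G\subsetneq\mathrm{Ag}$ | Tower-complete | Tower-complete |
| all | Tower-complete | Tower-complete |

The main work lies in the Tower lower bounds. They rest on the idea with which Bednarczyk, Demri, Fervari and Mansutti [4] proved Tower-hardness of modal logic with separating conjunction. An operator that deletes edges can simulate propositional quantification by deleting auxiliary leaves. It may also damage the rest of the model. This is harmless if numbers are encoded so that an encoding which is still well formed after deletions has kept its value. The encoding in [4] builds on the local nominals of [3] and on nested counters in the style of Stockmeyer [18].

Two obstacles arise for refinements. First, RML is invariant under bisimulation. It cannot say that a mark is carried by exactly one world, nor isolate exactly two branches, and [4] relies on both. We work instead with marks whose bearers all encode the same number. Lück [14] also enforces non-elementary models up to bisimulation, in modal team logic, whose operators leave the model unchanged.

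Second, we must say that every encoded number is accompanied by its successor, but a refinement that selects a number may delete the successor. There are two ways around this. If some agent lies outside $G$, its edges cannot be deleted. If the agents are introspective, every child sees its siblings, so an ordinary box can do the selection. When neither is available, the small-model property of [6] persists, which accounts for the exceptional entry of the table.

Section 5 draws consequences for succinctness, model checking and arbitrary action model logic. Proofs not given in the body are in the appendices.

## 2 Preliminaries

Fix a finite set $\mathrm{Ag}$ of at least two agents and a countably infinite set $\mathrm{AP}$ of atomic propositions. A *model* is a tuple $M=(W,(R_c)_{c\in\mathrm{Ag}},V)$ with $R_c\subseteq W\times W$ and $V(w)\subseteq\mathrm{AP}$ for $w\in W$. We write $R_c(w)$ for the set of $c$-successors of $w$.

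The class K contains all models. In K45 all relations are transitive and Euclidean, in KD45 they are also serial, and in S5 they are equivalences. Thus $\mathrm{S5}\subseteq\mathrm{KD45}\subseteq\mathrm{K45}\subseteq\mathrm K$. The letter $\mathcal C$ denotes one of these four classes. Models in K45 satisfy *introspection*:
$$v\in R_c(w)\ \text{ implies }\ R_c(v)=R_c(w).\tag{I}$$

**Refinements.** Let $\emptyset\neq G\subseteq\mathrm{Ag}$. A pointed model $(M',w')$ is a *$G$-refinement* of $(M,w)$ if some relation $Z\subseteq W\times W'$ contains $(w,w')$ and satisfies the following whenever $u\,Z\,u'$:

- **(atoms)** $V(u)=V'(u')$;
- **(back)** for all $c\in\mathrm{Ag}$ and $v'\in R'_c(u')$, there is $v\in R_c(u)$ with $v\,Z\,v'$;
- **(forth)** for all $c\notin G$ and $v\in R_c(u)$, there is $v'\in R'_c(u')$ with $v\,Z\,v'$.

Being a $G$-refinement is transitive. If $a\in G$, every $\{a\}$-refinement is a $G$-refinement.

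**The logics.** The formulae of RML are given by
$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond_c\varphi\mid\exists_G\varphi .$$
The duals of $\Diamond_c$ and $\exists_G$ are $\Box_c$ and $\forall_G$. Over $\mathcal C$, the Boolean and modal connectives have their usual meaning, and
$$M,w\models\exists_G\varphi\iff M',w'\models\varphi\text{ for some $G$-refinement $(M',w')$ of $(M,w)$ with }M'\in\mathcal C.$$
We write $\mathrm{RML}(G)$ for the fragment whose only quantifier is $\exists_G$. The *modal depth* of a formula counts nested diamonds only.

**Fact 2.1** ([13]). *A quantifier-free formula $\psi$ that is satisfiable over $\mathcal C$ has a model in $\mathcal C$ with $2^{O(|\psi|)}$ worlds.*

The case of K45 follows from that of KD45: send all dead ends to a reflexive sink marked by a fresh proposition, and relativise $\psi$ to the unmarked worlds.

**Complexity classes.** Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$. The class Tower contains the problems decidable in time $\mathrm{tow}(e(n))$ for some elementary function $e$. Hardness for it refers to elementary reductions [16]. The class $\mathrm{AExp_{Pol}}$ is alternating exponential time with polynomially many alternations.

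## 3 RML: Types and Upper Bounds

Decidability is known from [5, 12, 11]. We give a direct argument that treats the four classes together and makes the bound explicit. We then improve the bound for $\mathrm{RML}(\mathrm{Ag})$ over K.

### 3.1 RML is in Tower

Fix a finite set $\Pi\subseteq\mathrm{AP}$. The *$0$-type* $\mathrm{tp}_0(M,w)$ is $V(w)\cap\Pi$. The *$(k+1)$-type* $\tau=\mathrm{tp}_{k+1}(M,w)$ consists of $V(w)\cap\Pi$ and of the sets
$$\tau_c=\{\mathrm{tp}_k(M,v)\mid v\in R_c(w)\}\qquad(c\in\mathrm{Ag}).$$
Let $\mathcal T_k$ be the set of $k$-types of pointed models in $\mathcal C$. For $k$-types $\sigma$ and $\tau$, write $\sigma\sqsubseteq_G\tau$ if they have the same atomic propositions and, when $k>0$:

- for all $c\in\mathrm{Ag}$ and $\sigma'\in\sigma_c$, there is $\tau'\in\tau_c$ with $\sigma'\sqsubseteq_G\tau'$;
- for all $c\notin G$ and $\tau'\in\tau_c$, there is $\sigma'\in\sigma_c$ with $\sigma'\sqsubseteq_G\tau'$.

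**Lemma 3.1.** *Let $M\in\mathcal C$ and $\sigma\in\mathcal T_k$. Then $(M,w)$ has a $G$-refinement in $\mathcal C$ of $k$-type $\sigma$ iff $\sigma\sqsubseteq_G\mathrm{tp}_k(M,w)$.*

Formulae over $\Pi$ of modal depth at most $k$ can therefore be evaluated on types $\tau\in\mathcal T_k$. Atoms and Boolean connectives are treated as expected. We put $\tau\Vdash\Diamond_c\psi$ if some member of $\tau_c$ satisfies $\psi$. We put $\tau\Vdash\exists_G\psi$ if some $\sigma\in\mathcal T_k$ with $\sigma\sqsubseteq_G\tau$ satisfies $\psi$. By induction on $\varphi$, using Lemma 3.1 for the quantifiers, every $M\in\mathcal C$ satisfies
$$M,w\models\varphi\iff\mathrm{tp}_k(M,w)\Vdash\varphi.\tag{1}$$

Given $\varphi$, let $\Pi$ be its set of propositions and $k$ its modal depth. The number of possible $k$-types is $\mathrm{tow}(O(|\varphi|))$. Each is described by a quantifier-free formula, so Fact 2.1 lets us compute $\mathcal T_0,\dots,\mathcal T_k$ in time elementary in that number. The same holds for $\sqsubseteq_G$ and $\Vdash$. For model checking, we also compute the $k$-type of the given finite pointed model.

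**Theorem 3.2.** *Satisfiability and model checking for RML over $\mathcal C$ are in Tower.*

### 3.2 RML(Ag) over K is AExp$_{\mathrm{Pol}}$-complete

When all edges may be deleted, universally quantified formulae survive the pruning of a tree. As in the one-agent case [6], it is then enough to keep witnesses for the diamonds.

**Lemma 3.3.** *Let $\mathcal C=\mathrm K$, let $\varphi\in\mathrm{RML}(\mathrm{Ag})$ be over $\Pi$, and let $M$ be a model whose valuation uses only $\Pi$. If $M,w\models\varphi$, then $\varphi$ holds in an $\mathrm{Ag}$-refinement of $(M,w)$ that is a tree with at most $(|\varphi|+1)^{|\varphi|}$ worlds.*

By (1), propositions outside $\varphi$ can be ignored. To decide satisfiability, an alternating machine guesses a tree of the above size and evaluates $\varphi$ on it. By Lemma 3.3 and transitivity of refinement, each quantifier can also be restricted to trees of this size. Refinement between finite models is checked in polynomial time by a greatest fixpoint computation. The machine thus runs in exponential time with $O(|\varphi|)$ alternations.

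One-agent satisfiability over K is $\mathrm{AExp_{Pol}}$-hard [6]. On formulae whose only diamond is $\Diamond_a$, the quantifier $\exists_{\mathrm{Ag}}$ agrees with the one-agent quantifier. Indeed, an $\mathrm{Ag}$-refinement induces a refinement of the $a$-reduct. Conversely, a refinement of the $a$-reduct becomes an $\mathrm{Ag}$-refinement when the other relations are taken to be empty.

**Theorem 3.4.** *Satisfiability for $\mathrm{RML}(\mathrm{Ag})$ over K is $\mathrm{AExp_{Pol}}$-complete.*

## 4 RML is Tower-complete

Throughout this section, $\mathcal C$ and $G$ are fixed with $(\mathcal C,G)\neq(\mathrm K,\mathrm{Ag})$. We choose agents $a\in G$ and $b\ne a$, taking $b\notin G$ if $G\neq\mathrm{Ag}$. All models belong to $\mathcal C$, and "refinement" means $G$-refinement.

Let $D_0=\{\emptyset\}$ and $D_{j+1}=\mathcal P(D_j)$, so that $|D_j|=\mathrm{tow}(j)$. A *set formula* is a many-sorted first-order formula whose variables of sort $j$ range over $D_j$. Its atoms are $x=y$, for variables of the same sort, and $y\in x$, where the sort of $x$ is one more than that of $y$. Sorts are written in unary. We reduce from the following classical problem [17, 15].

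**Lemma 4.1.** *Deciding the truth of set sentences is Tower-hard.*

The elements of $D_j$ can be read as numbers. Let $\mathit{lt}_0(x,y)$ be $x\ne x$, let $\mathit{succ}_0(x,y)$ be $x=y$, and put
$$\begin{aligned}
\mathit{lt}_{j+1}(x,y)&:=\exists z\,\big(z\notin x\wedge z\in y\wedge\forall z'\,(\mathit{lt}_j(z,z')\to(z'\in x\leftrightarrow z'\in y))\big),\\
\mathit{succ}_{j+1}(x,y)&:=\forall z\,\big((z\in x\leftrightarrow z\in y)\leftrightarrow\exists z'\,(\mathit{lt}_j(z',z)\wedge z'\notin x)\big).
\end{aligned}$$
By induction, $\mathit{lt}_j$ is a strict linear order on $D_j$, and a subset of $D_j$ is a binary numeral whose positions are ordered by $\mathit{lt}_j$. The formula $\mathit{succ}_m$ defines the map $s\mapsto s^+$ that adds one modulo $\mathrm{tow}(m)$. Hence *the only non-empty subset of $D_m$ closed under $s\mapsto s^+$ is $D_m$ itself*. Note that $\mathit{succ}_m$ has $O(m)$ connectives and quantifies only over sorts below $m$.

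### 4.1 An encoding that withstands refinement

Fix $\ell\ge1$ and pairwise disjoint finite sets of variables $\mathrm{Var}_0,\dots,\mathrm{Var}_\ell$, whose sizes are chosen in Section 4.3. The *labels* are $\mathsf{node}$, $\mathsf{hub}$, and $x^0,x^1$ for each variable $x$. Each label $\lambda$ has its own proposition $p_\lambda$. In formulae, $\lambda$ stands for $p_\lambda\wedge\bigwedge_{\mu\ne\lambda}\neg p_\mu$, so no world has two labels. We use one further proposition $\mathsf{val}$.

A *node* is a world labelled $\mathsf{node}$. The *hubs of* a world $w$ are its $a$-successors labelled $\mathsf{hub}$. Let $\mathrm{Peer}(w)$ be the set of nodes in $\{w\}\cup R_b(w)$. The set $\mathrm{Ch}(w)$ of *children* of $w$ is the union of the sets $\mathrm{Peer}(h)$ over the hubs $h$ of $w$. These two sets are accessed by
$$\langle\mathrm{Peer}\rangle\varphi:=(\mathsf{node}\wedge\varphi)\vee\Diamond_b(\mathsf{node}\wedge\varphi),\qquad
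\langle\mathrm{Ch}\rangle\varphi:=\Diamond_a\big(\mathsf{hub}\wedge\Diamond_b(\mathsf{node}\wedge\varphi)\big).$$
Passing through hubs gives the child relation a direction, even in S5.

Worlds labelled $x^0$ or $x^1$ play the role of the auxiliary leaves of [4]. Let $\mathrm{mk}_x(u)$ be the set of $i\in\{0,1\}$ such that $u$ has an $a$-successor labelled $x^i$. The variable $x$ is *open* at $u$ if this set has two elements, and *decided* at $u$ if it has one. As a modal formula, $x$ abbreviates $\Diamond_a x^1$.

We define *codes* and their values by induction on $j\le\ell$. Every node $u$ is a code of height $0$, with value $\nu_0(u)=\emptyset$. A node $u$ is a code of height $j+1$ if:

- **(sub)** every child of $u$ is a code of height $j$;
- **(aux)** every variable of $\mathrm{Var}_j$ is open at every node of $\mathrm{Ch}^i(u)$, for $1\le i\le j+1$;
- **(compl)** $u$ has a hub, and $\{\nu_j(v)\mid v\in\mathrm{Peer}(h)\}=D_j$ for each hub $h$ of $u$;
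- **(cons)** children of $u$ with the same value agree on $\mathsf{val}$.

Its value is
$$\nu_{j+1}(u)=\{\nu_j(v)\mid v\in\mathrm{Ch}(u)\text{ and }v\text{ satisfies }\mathsf{val}\}\in D_{j+1}.$$

A code stores its zero bits as well as its one bits. A deletion can therefore destroy a code, but cannot turn it into a code of another value. This is the robustness principle of [4], and duplication does not affect it.

**Lemma 4.2.** *If $(N,u')$ is a refinement of $(M,u)$ and both $u$ and $u'$ are codes of height $j$, then $\nu_j(u)=\nu_j(u')$.*

**Layers and selectors.** Fix a height $m\le\ell$ and an *entry* $e\in\{\mathrm{Peer},\mathrm{Ch}\}$. The *layers* of $(M,w)$ are $L_m=e(w)$ and $L_j=\mathrm{Ch}(L_{j+1})$ for $j<m$. They need not be disjoint. The formula
$$\mathsf E_j\varphi:=\langle e\rangle\langle\mathrm{Ch}\rangle^{m-j}\varphi$$
says that $\varphi$ holds somewhere in $L_j$. Its dual is $\mathsf A_j\varphi$.

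For $X\subseteq\mathrm{Var}_m$, call $(M,w)$ *$X$-ready* if:

- every node of $L_m$ is a code of height $m$;
- at every node of every layer, the variables in $X$ are decided and those in $\mathrm{Var}_m\setminus X$ are open.

By (sub), every node of $L_j$ is then a code of height $j$.

A *selector of height $j$ over $X$* picks out some nodes of $L_j$. There are two kinds.

- For $\alpha\in X\cup\{\top,\mathsf{val},\neg\mathsf{val}\}$, the selector $P=[\alpha]_j$ picks the nodes of $L_j$ that satisfy $\alpha$. We put $P(\varphi):=\mathsf E_j(\alpha\wedge\varphi)$.
- For $j<m$, $x\in X$ and $\beta\in\{\mathsf{val},\neg\mathsf{val}\}$, the selector $P=[x,\beta]_j$ picks the children satisfying $\beta$ of those nodes of $L_{j+1}$ that satisfy $x$. We put $P(\varphi):=\mathsf E_{j+1}(x\wedge\langle\mathrm{Ch}\rangle(\beta\wedge\varphi))$.

In both cases, $P(\varphi)$ says that some selected node satisfies $\varphi$. If $(M,w)$ is $X$-ready, $\|P\|_M\subseteq D_j$ denotes the set of values of the selected nodes, the point $w$ being implicit.

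The next two lemmata describe what happens when one more variable is decided. An arbitrary refinement can only shrink the sets $\|P\|$. A well-chosen one marks any given value and shrinks nothing. In both statements, $(M,w)$ is $X$-ready and $z\in\mathrm{Var}_m\setminus X$.

**Lemma 4.3.** *If $(N,w')$ is an $(X\cup\{z\})$-ready refinement of $(M,w)$, then $\|P\|_N\subseteq\|P\|_M$ for every selector $P$ over $X$.*

**Lemma 4.4.** *For all $j\le m$ and $s\in D_j$, there is an $(X\cup\{z\})$-ready refinement $(N,w')$ of $(M,w)$, with $N\in\mathcal C$, such that:*

1. *$\|P\|_N=\|P\|_M$ for every selector $P$ over $X$;*
2. *a node $u$ in the layer $L_j$ of $(N,w')$ satisfies $z$ iff $\nu_j(u)=s$.*

We say that this refinement is obtained by *marking $s$ with $z$*.

### 4.2 Enforcing tow(m) children

We now construct formulae $\mathtt{code}_m$ of $\mathrm{RML}(G)$ with the following property.

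> $(\mathrm H_m)$ In every model of $\mathcal C$, the formula $\mathtt{code}_m$ holds exactly at the codes of height $m$.

We start with $\mathtt{code}_0:=\mathsf{node}$. Assume $(\mathrm H_m)$ from here up to Lemma 4.7. Then $X$-readiness is expressed by
$$\mathtt{ready}_X:=\mathsf A_m\mathtt{code}_m\wedge\bigwedge_{j\le m}\mathsf A_j\Big(\bigwedge_{x\in X}(\Diamond_ax^0\leftrightarrow\neg\Diamond_ax^1)\wedge\bigwedge_{x\in\mathrm{Var}_m\setminus X}(\Diamond_ax^0\wedge\Diamond_ax^1)\Big).$$
All our uses of the quantifier have the form
$$\mathsf{new}\,z.\,\varphi:=\exists_G(\mathtt{ready}_{X\cup\{z\}}\wedge\varphi).$$
Here $X$ is the set of variables of $\mathrm{Var}_m$ bound by the enclosing occurrences of $\mathsf{new}$, and $z$ is chosen in $\mathrm{Var}_m\setminus X$. The parameters $m$, $e$ and $X$ are left implicit.

**Comparing values.** For $x\in X$ and selectors $P,Q$ of height $j$ over $X$, define
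$$\begin{aligned}
\mathtt{same}_0(x)&:=\top,\\
\mathtt{meet}_j(P,Q)&:=\mathsf{new}\,z.\,\big(\mathtt{same}_j(z)\wedge P(z)\wedge Q(z)\big),\\
\mathtt{same}_{j+1}(x)&:=\neg\,\mathtt{meet}_j\big([x,\mathsf{val}]_j,[x,\neg\mathsf{val}]_j\big).
\end{aligned}$$
The last line says that no bit is one in some marked code and zero in another.

**Lemma 4.5.** *Let $(M,w)$ be $X$-ready and $j\le m$.*

1. *$M,w\models\mathtt{same}_j(x)$ iff $\|[x]_j\|_M$ has at most one element.*
2. *$M,w\models\mathtt{meet}_j(P,Q)$ iff $\|P\|_M\cap\|Q\|_M\neq\emptyset$.*

**Names and first-order quantification.** We draw the variables of set formulae from $\mathrm{Var}_m$, renaming bound variables apart. A variable $x$ of sort $j$ *names* $s$ if $\|[x]_j\|=\{s\}$. Names replace the local nominals of [3, 4]. By Lemma 4.5, the formula
$$\mathtt{name}(x):=\mathsf E_jx\wedge\mathtt{same}_j(x)$$
says that $x$ names some element. The translation $\theta\mapsto\theta^*$ of set formulae commutes with the Boolean connectives. In its first two clauses below, $y$ has sort $j$:
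$$\begin{aligned}
(x=y)^*&:=\mathtt{meet}_j([x]_j,[y]_j),\\
(y\in x)^*&:=\mathtt{meet}_j([x,\mathsf{val}]_j,[y]_j),\\
(\exists z\,\theta)^*&:=\mathsf{new}\,z.\,\Big(\bigwedge_{x\in X\cup\{z\}}\mathtt{name}(x)\wedge\theta^*\Big).
\end{aligned}$$

**Lemma 4.6.** *Let $(M,w)$ be $X$-ready with $L_m\ne\emptyset$, and suppose that each $x\in X$ names an element $s_x$. Let $\theta$ have its free variables in $X$ and quantify only over sorts below $m$. Then $M,w\models\theta^*$ iff $\theta$ is true under the assignment $x\mapsto s_x$.*

**Closure under successor.** Lemma 4.6 does not allow quantification over sort $m$, since values in the top layer may be missing or may get deleted. Condition (compl) therefore needs a separate argument. Take the entry Peer and variables $x,y$ of sort $m$, and put
$$\mathtt{next}(x):=\mathsf{new}\,y.\,\big(\mathtt{name}(x)\wedge\mathtt{name}(y)\wedge\mathit{succ}_m(x,y)^*\big).$$
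If $x$ names $s$, this says that $s^+$ occurs in $L_m$. Define
$$\mathtt{compl}_m:=\mathsf E_m\top\wedge
\begin{cases}
\neg\,\mathsf{new}\,x.\,\big(\mathtt{name}(x)\wedge\neg\mathtt{next}(x)\big)&\text{if }G\neq\mathrm{Ag},\\[2pt]
\mathsf A_m\,\mathsf{new}\,x.\,\big(x\wedge\mathtt{name}(x)\wedge\mathtt{next}(x)\big)&\text{if }G=\mathrm{Ag}.
\end{cases}$$
In the first case $b\notin G$, so choosing $x$ cannot remove a value from $L_m$. In the second case $\mathcal C\subseteq\mathrm{K45}$. We move to each node of $L_m$ in turn, and by introspection the whole layer is still visible from there. The conjunct $x$ forces $x$ to name the value of the current node. This is the only step that uses the assumption $(\mathcal C,G)\ne(\mathrm K,\mathrm{Ag})$.

**Lemma 4.7.** *Let $h$ be labelled $\mathsf{hub}$, and let $(M,h)$ be $\emptyset$-ready for the entry Peer. Then $M,h\models\mathtt{compl}_m$ iff $\{\nu_m(v)\mid v\in\mathrm{Peer}(h)\}=D_m$.*

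For $m<\ell$, we can now define
$$\mathtt{code}_{m+1}:=\mathsf{node}\wedge\mathtt{ready}_\emptyset\wedge\neg\,\mathtt{meet}_m([\mathsf{val}]_m,[\neg\mathsf{val}]_m)\wedge\Diamond_a\mathsf{hub}\wedge\Box_a(\mathsf{hub}\to\mathtt{compl}_m),$$
where the second and third conjuncts use the entry Ch.

At a node $u$, the second conjunct states (sub) and (aux). Suppose that it holds. The third conjunct then states (cons), by Lemma 4.5. Moreover, every hub of $u$ is $\emptyset$-ready for the entry Peer, because its layers are contained in those of $u$. By Lemma 4.7, the last two conjuncts state (compl). This proves $(\mathrm H_{m+1})$ and completes the induction.

**Lemma 4.8.** *$(\mathrm H_m)$ holds for every $m\le\ell$.*

### 4.3 Deciding set sentences

Let $\theta$ be a set sentence, and let $\ell$ be one more than its largest sort. Using the height $\ell$ and the entry Peer, put
$$\varphi_\theta:=\mathsf E_\ell\top\wedge\mathtt{ready}_\emptyset\wedge\theta^*.$$

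Let $n=\ell+|\theta|$. At each height, the binders $\mathsf{new}$ are nested to depth $O(n)$, so sets $\mathrm{Var}_m$ of size $O(n)$ suffice. The definitions of $\mathtt{same}_j$ and $\mathit{lt}_j$ make one recursive call each. Hence $\mathtt{code}_{m+1}$ consists of $n^{O(1)}$ copies of $\mathtt{code}_m$ and $n^{O(1)}$ further symbols. The same holds for $\varphi_\theta$ with respect to $\mathtt{code}_\ell$. Thus $\varphi_\theta$ can be computed in time $2^{O(n\log n)}$.

It remains to check that the first two conjuncts of $\varphi_\theta$ have a model. Define $M_\ell$ as follows.

- The nodes are the sequences $(s_\ell,s_{\ell-1},\dots,s_j)$ with $0\le j\le\ell$, $s_i\in D_i$ and $s_\ell=D_{\ell-1}$. Such a node satisfies $\mathsf{val}$ iff $j<\ell$ and $s_j\in s_{j+1}$.
- Each node $u$ has one private world for each label other than $\mathsf{node}$. These worlds do not satisfy $\mathsf{val}$, and together with $u$ they form an $a$-class.
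- The hub of $u$ and the one-step extensions of the sequence $u$ form a $b$-class. All other $b$-classes are singletons.
- Any other agent has the universal relation, and unused propositions are false everywhere.

This model is in S5, hence in $\mathcal C$. By induction on $j$, the node $(s_\ell,\dots,s_j)$ is a code of height $j$ with value $s_j$. All variables are open at all nodes. The root $r=(s_\ell)$ has $\mathrm{Peer}(r)=\{r\}$, so $(M_\ell,r)$ is $\emptyset$-ready with $L_\ell\neq\emptyset$. Lemmata 4.6 and 4.8 now give the correctness of the reduction.

**Lemma 4.9.** *If $\varphi_\theta$ is satisfiable over $\mathcal C$, then $\theta$ is true. If $\theta$ is true, then $M_\ell,r\models\varphi_\theta$.*

With Lemma 4.1 and Theorem 3.2, we obtain the main result.

**Theorem 4.10.** *Let $|\mathrm{Ag}|\ge2$, let $\emptyset\ne G\subseteq\mathrm{Ag}$, and let $\mathcal C$ be K, K45, KD45 or S5. Unless $\mathcal C=\mathrm K$ and $G=\mathrm{Ag}$, satisfiability for $\mathrm{RML}(G)$ over $\mathcal C$ is Tower-complete. Satisfiability for full RML is Tower-complete over each of the four classes.*

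## 5 Related Problems and a Sister Logic

### 5.1 Succinctness

The formula $\mathtt{code}_\ell$ has size $2^{O(\ell\log\ell)}$ and holds in $(M_\ell,r)$. By (compl), each of its models has at least $\mathrm{tow}(\ell-1)$ worlds. By Fact 2.1, an equivalent quantifier-free formula has size $\Omega(\mathrm{tow}(\ell-2))$. The non-elementary cost of the translations in [5, 12] is therefore unavoidable.

**Corollary 5.1.** *If $(\mathcal C,G)\ne(\mathrm K,\mathrm{Ag})$, then $\mathrm{RML}(G)$ is non-elementarily more succinct than modal logic over $\mathcal C$.*

### 5.2 Model checking

Let $U$ have universal relations and one world for each valuation that occurs in $M_\ell$. These valuations are $\{p_{\mathsf{node}},\mathsf{val}\}$ and the singletons $\{p_\lambda\}$, so $U$ has polynomial size. Let $u_0$ be the world with the valuation of $r$.

Let $M'_\ell$ be $M_\ell$ with $R_b$ made universal. Relating worlds with equal valuations shows that $(M'_\ell,r)$ is an $\{a\}$-refinement of $(U,u_0)$. The identity relation shows that $(M_\ell,r)$ is a $\{b\}$-refinement of $(M'_\ell,r)$. All three models are in S5. By Lemma 4.9,
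$$\theta\text{ is true}\iff U,u_0\models\exists_{\{a\}}\exists_{\{b\}}\varphi_\theta\iff U,u_0\models\exists_{\mathrm{Ag}}\varphi_\theta.$$

**Corollary 5.2.** *Model checking RML is Tower-complete over each of the four classes, even if all groups are singletons. Over K45, KD45 and S5, it is also Tower-complete for $\mathrm{RML}(\mathrm{Ag})$.*

### 5.3 Arbitrary action model logic

An S5 *action model* [2] is a finite set of events, with an equivalence relation for each agent and a modal precondition for each event. Its *product* with $M$ consists of the pairs $(w,\varepsilon)$ such that $w$ satisfies the precondition of $\varepsilon$. Relations are defined componentwise, and the valuation is inherited from $M$. Arbitrary action model logic [10, 11] has a quantifier stating that a formula holds at some pair $(w,\varepsilon)$ in some such product.

Section 4 uses only two facts about the range of $\exists_G$. It consists of $G$-refinements in $\mathcal C$, and it contains the models built for Lemma 4.4. For $\mathcal C=\mathrm{S5}$ and $G=\mathrm{Ag}$, products satisfy the first fact by projection to $M$. The second is checked in Appendix C. The reduction therefore applies unchanged.

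**Corollary 5.3.** *Satisfiability for arbitrary action model logic over S5 is Tower-hard, already with two agents and without explicit action modalities.*

## 6 Conclusion

A second agent raises the complexity of refinement modal logic from $\mathrm{AExp_{Pol}}$ to Tower. Either of two features causes the jump: an agent whose edges cannot be deleted, or introspection. In both cases, the encoding of [4] can be made to work without counting.

For $G\ne\mathrm{Ag}$, the lower bound holds with the same proof for every class defined by a combination of reflexivity, symmetry, transitivity and Euclideanness, such as K4 and S4. This is because the construction for Lemma 4.4 preserves each of these properties. We have not proved upper bounds for these further classes. Section 3 also shows that fragments of bounded modal depth are elementary over our four classes, and their exact complexity remains to be determined.

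## References

[1] A. Achilleos and M. Lampis. Closing a gap in the complexity of refinement modal logic. arXiv:1309.5184, 2013.

[2] A. Baltag, L. Moss and S. Solecki. The logic of public announcements, common knowledge, and private suspicions. In *TARK*, 1998.

[3] B. Bednarczyk and S. Demri. Why propositional quantification makes modal logics on trees robustly hard? In *LICS*, 2019.

[4] B. Bednarczyk, S. Demri, R. Fervari and A. Mansutti. Modal logics with composition on finite forests: expressivity and complexity. In *LICS*, 2020.

[5] L. Bozzelli, H. van Ditmarsch, T. French, J. Hales and S. Pinchinat. Refinement modal logic. *Information and Computation* 239, 2014.

[6] L. Bozzelli, H. van Ditmarsch and S. Pinchinat. The complexity of one-agent refinement modal logic. *Theoretical Computer Science* 603, 2015. Conference version in *JELIA*, 2012.

[7] H. van Ditmarsch. To be announced. *Information and Computation* 292, 2023.

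[8] H. van Ditmarsch and T. French. Simulation and information: quantifying over epistemic events. In *KRAMAS 2008*, Springer, 2009.

[9] T. French and H. van Ditmarsch. Undecidability for arbitrary public announcement logic. In *Advances in Modal Logic*, 2008.

[10] J. Hales. Arbitrary action model logic and action model synthesis. In *LICS*, 2013.

[11] J. Hales. *Quantifying over epistemic updates*. PhD thesis, University of Western Australia, 2016.

[12] J. Hales, T. French and R. Davies. Refinement quantified logics of knowledge and belief for multiple agents. In *Advances in Modal Logic*, 2012.

[13] J. Halpern and Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence* 54, 1992.

[14] M. Lück. Canonical models and the complexity of modal team logic. *Logical Methods in Computer Science* 15(2), 2019.

[15] H. Mairson. A simple proof of a theorem of Statman. *Theoretical Computer Science* 103, 1992.

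[16] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8(1), 2016.

[17] R. Statman. The typed λ-calculus is not elementary recursive. *Theoretical Computer Science* 9, 1979.

[18] L. Stockmeyer. *The complexity of decision problems in automata theory and logic*. PhD thesis, MIT, 1974.

## A Proofs of Section 3

### A.1 Proof of Lemma 3.1

The left-to-right direction follows from (atoms), (back) and (forth) by induction on $k$. For the converse, let $\sigma=\mathrm{tp}_k(N,v)$, where $N\in\mathcal C$ has relations $R^N_c$.

*The tree.* We build a tree $T$, writing $|t|$ for the depth of a vertex $t$. Each vertex carries a world $w_t$ of $M$. If $|t|\le k$, it also carries a world $v_t$ of $N$ such that
$$\mathrm{tp}_{k-|t|}(N,v_t)\sqsubseteq_G\mathrm{tp}_{k-|t|}(M,w_t).$$
The root carries $w$ and $v$. A vertex $t$ *expands* the agent $c$ unless $\mathcal C\ne\mathrm K$ and $t$ is itself a $c$-child. If $t$ expands $c$, its set $C_c(t)$ of $c$-children is defined as follows.

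- If $|t|<k$, there is one child for each $(w',v')\in R_c(w_t)\times R^N_c(v_t)$ with $\mathrm{tp}_{k-|t|-1}(N,v')\sqsubseteq_G\mathrm{tp}_{k-|t|-1}(M,w')$.
- If $|t|\ge k$, there is one child for each $w'\in R_c(w_t)$.

By the definition of $\sqsubseteq_G$, whenever $t$ expands $c$:

- (a) if $|t|<k$, then $\{v_{t'}\mid t'\in C_c(t)\}=R^N_c(v_t)$;
- (b) $\{w_{t'}\mid t'\in C_c(t)\}\subseteq R_c(w_t)$, with equality if $c\notin G$ or $|t|\ge k$.

*The model.* Give $t$ the valuation of $w_t$. For $t$ expanding $c$, call $B=\{t\}\cup C_c(t)$ a *$c$-block* with *head* $t$. The $c$-relation of $T$ is the union, over all $c$-blocks, of:

- $\{t\}\times C_c(t)$, for K;
- $B\times C_c(t)$, for K45 and KD45;
- $B\times B$, for S5.

If $\mathcal C\neq\mathrm K$, the $c$-blocks partition $T$. The relation is then transitive and Euclidean, and it is an equivalence in the case of S5. For KD45, the sets $C_c(t)$ are non-empty by (a) and (b). Hence $T\in\mathcal C$.

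Properties (a) and (b) remain true for *every* vertex $t$ when $C_c(t)$ is replaced by the set of $c$-successors of $t$. For K there is nothing to prove. Otherwise, let $t_0$ be the head of the $c$-block of $t$. By (I), we have $R_c(w_t)=R_c(w_{t_0})$, and also $R_c^N(v_t)=R^N_c(v_{t_0})$ if $|t|<k$. Now apply (a) and (b) to $t_0$. In S5, the additional successor $t_0$ is covered by reflexivity of $M$ and $N$.

By the extended (b), the relation $\{(w_t,t)\mid t\in T\}$ is a $G$-refinement. Finally, we claim that $\mathrm{tp}_i(T,t)=\mathrm{tp}_i(N,v_t)$ whenever $|t|+i\le k$. The worlds $w_t$ and $v_t$ agree on $\Pi$, which settles $i=0$. The induction step follows from the extended (a), since the successors of $t$ have depth at most $|t|+1$. In particular, the root has $k$-type $\sigma$. ∎

### A.2 Proof of Lemma 3.3

For a $k$-type $\tau$, define a tree $T(\tau)$ of depth at most $k$. Its root has the propositions of $\tau$. If $k>0$, then for each $c$ and $\tau'\in\tau_c$, the root has countably infinitely many $c$-children rooting copies of $T(\tau')$. The root has $k$-type $\tau$.

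A *pruning* of a tree is a subtree containing the root. If $\sigma\sqsubseteq_{\mathrm{Ag}}\tau$, then $T(\sigma)$ is isomorphic to a pruning of $T(\tau)$. This follows by induction on $k$, since the infinite supply of copies lets us map children injectively.

We use negation normal form, and write $d(\psi)$ for the number of occurrences of diamonds in $\psi$.

*Claim.* Let $\psi$ have modal depth at most $k$ and hold at the root of $T=T(\tau)$. Then one can choose at most $d(\psi)$ children of each vertex so that $\psi$ holds in every *closed* pruning, that is, every pruning containing the chosen children of each of its vertices.

We argue by induction on $\psi$. By (1), truth at a vertex depends only on the tree below it.

- For literals and constants, choose nothing.
- For a conjunction, take the union of the two choices. For a disjunction, use the choice for a true disjunct.
- For $\Diamond_c\chi$, choose one $c$-child of the root that satisfies $\chi$, and use the choice for $\chi$ below it.
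- For $\Box_c\chi$, use the choice for $\chi$ below every $c$-child of the root.
- For $\forall_{\mathrm{Ag}}\chi$, choose nothing. Every pruning is a refinement, and refinement is transitive.
- For $\exists_{\mathrm{Ag}}\chi$, (1) gives $\sigma\sqsubseteq_{\mathrm{Ag}}\tau$ such that $T(\sigma)$ satisfies $\chi$. View $T(\sigma)$ as a pruning $T'$ of $T$, and use the choice for $\chi$ on $T'$. If $S$ is a closed pruning of $T$, then $S\cap T'$ is a closed pruning of $T'$. So it satisfies $\chi$, and it is a refinement of $S$.

This proves the claim. Now let $k$ be the modal depth of $\varphi$ and let $\tau=\mathrm{tp}_k(M,w)$. The tree $T(\tau)$ satisfies $\varphi$ by (1). It is an $\mathrm{Ag}$-refinement of $(M,w)$: relate each vertex of depth $i$ to the worlds with the same $(k-i)$-type. Apply the claim to the negation normal form of $\varphi$. The least closed pruning satisfies $\varphi$, and its depth and branching are at most $|\varphi|$. ∎

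## B Proofs of Section 4

### B.1 Proof of Lemma 4.1

Consider a one-tape Turing machine running in time $\mathrm{tow}(e(n))$, with $e$ elementary, and an input of length $n$. Let $k=e(n)+n+1$, so that $|D_k|$ exceeds both $n$ and the running time.

The usual description of a computation table gives an existential second-order sentence, of size polynomial in $n$, that holds on the domain $D_k$ iff the machine accepts. It quantifies over binary relations only: a linear order and, for each tape symbol and each state, the set of pairs (time, cell) at which it occurs.

Replace each relation variable $R$ by a variable of sort $k+3$. Replace each atom $R(x,y)$ by $\{\{x\},\{x,y\}\}\in R$, which is expressible with a fixed number of quantifiers of sorts $k$, $k+1$ and $k+2$. The resulting set sentence is computed in elementary time, and it is true iff the machine accepts. ∎

### B.2 Proofs of Lemmata 4.2 and 4.3

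Let $Z$ be a refinement relation from $M$ to $N$, and let $u\,Z\,u'$. By (atoms), $u$ and $u'$ have the same label, if any, and agree on $\mathsf{val}$. Together with (back), this gives:

- (c) every member of $\mathrm{Peer}(u')$ is $Z$-related to a member of $\mathrm{Peer}(u)$, and likewise for $\mathrm{Ch}$;
- (d) $\mathrm{mk}_x(u')\subseteq\mathrm{mk}_x(u)$ for every variable $x$.

*Lemma 4.2.* We use induction on the height, the case of height $0$ being trivial. Let $u$ and $u'$ be codes of height $j+1$, and let $s\in D_j$. By (compl), $u'$ has a child $v'$ of value $s$. By (c), $u$ has a child $v$ with $v\,Z\,v'$. By (sub) and the induction hypothesis, $\nu_j(v)=s$. Using (cons) in both models,
$$s\in\nu_{j+1}(u)\iff M,v\models\mathsf{val}\iff N,v'\models\mathsf{val}\iff s\in\nu_{j+1}(u').$$
Hence the two values are equal. ∎

*Lemma 4.3.* Let $u'_j$ be selected by $P$ in $N$. It ends a chain $u'_m,\dots,u'_j$ that witnesses the selection, where $u'_m\in e(w')$ and each further node is a child of the preceding one. By (c), there is a chain $u_m,\dots,u_j$ in $M$ with $u_m\in e(w)$ and $u_i\,Z\,u_i'$ for all $i$.

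Corresponding nodes agree on $\mathsf{val}$. They also agree on each $x\in X$, by (d) and because $x$ is decided at both. So $u_j$ is selected by $P$ in $M$. By Lemma 4.2, it has the same value as $u'_j$. ∎

### B.3 Proof of Lemma 4.4

We take four partial copies of $M$. Copies $0$ and $1$ decide $z$, and copies $2$ and $3$ serve to secure (forth).

*Construction.* Let $H_0$ be the set of worlds labelled $z^1$, let $H_1$ be the set of worlds labelled $z^0$, and let $H_2=H_3=\emptyset$. Put $S_i=W\setminus H_i$, except that for $\mathcal C=\mathrm{KD45}$ we put
$$S_i=\{v\in W\setminus H_i\mid R_a(v)\not\subseteq H_i\}.$$
In all cases $S_2=S_3=W$, and for every $v\in W$,
$$R_a(v)\cap S_i=R_a(v)\setminus H_i.\tag{2}$$
For KD45, this holds because every member of $R_a(v)$ is its own $a$-successor, by (I).

Let $F$ be the set of codes of height $j$ and value $s$ in $M$. For a node $v$, define
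$$f(v)=\begin{cases}1&\text{if $z$ is open at $v$ and }v\in F,\\0&\text{if $z$ is open at $v$ and }v\notin F,\\2&\text{if $z$ is not open at $v$.}\end{cases}$$
Then $v\in S_{f(v)}$. Indeed, no node lies in any $H_i$, and if $f(v)\le1$, then $v$ has an $a$-successor labelled $z^{f(v)}$, which lies outside $H_{f(v)}$.

The worlds of $N$ are the pairs $(v,i)$ with $0\le i\le3$ and $v\in S_i$. The pair $(v,i)$ has the valuation of $v$, and we write $\pi(v,i)=v$. Call $(v,i)$ *live* if $i\le2$ and, in case $v$ is a node, $i=f(v)$. Call it *dead* otherwise. The relations of $N$ are:

- $(v,i)\,R^N_a\,(v',i')$ iff $v\,R_a\,v'$ and $i=i'$;
- for $c\ne a$, $(v,i)\,R^N_c\,(v',i')$ iff $v\,R_c\,v'$ and the two pairs are both live or both dead.

Every world $v$ has the dead copy $(v,3)$. It also has a live copy, namely $(v,f(v))$ if it is a node and $(v,2)$ otherwise. Let $w'$ be a live copy of $w$.

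*$N$ is a refinement in $\mathcal C$.* Relate each world of $M$ to its copies. Conditions (atoms) and (back) are immediate. Condition (forth) holds for every $c\ne a$, because every world has both a live and a dead copy. So $(N,w')$ is an $\{a\}$-refinement of $(M,w)$, hence a $G$-refinement.

Each $R^N_c$ is the inverse image of $R_c$ under $\pi$, intersected with an equivalence relation. It therefore inherits reflexivity, symmetry, transitivity and Euclideanness from $R_c$. For KD45, seriality follows from (forth) when $c\neq a$, and from (2) and the definition of $S_i$ when $c=a$.

*Live worlds.* Let $\hat v=(v,i)$ be live. By (2), its $a$-successors are the pairs $(v',i)$ with $v'\in R_a(v)\setminus H_i$. Its $b$-successors are the live copies of the members of $R_b(v)$. Consequently:

- the hubs of $\hat v$, and the members of $\mathrm{Peer}(\hat v)$ and $\mathrm{Ch}(\hat v)$, are live;
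- $\pi$ maps these three sets onto the corresponding sets for $v$;
- $\mathrm{mk}_x(\hat v)=\mathrm{mk}_x(v)$ for every $x\ne z$;
- if $v$ is a node at which $z$ is open, then $\mathrm{mk}_z(\hat v)=\{f(v)\}$.

The definition of codes of height at most $m$ does not involve $z$, since $z\in\mathrm{Var}_m$. By induction on $k\le m$, a live copy of a code of height $k$ is thus a code of height $k$ with the same value.

The layers of $(N,w')$ consist of live worlds, and $\pi$ maps them onto the layers of $(M,w)$, where $z$ is open. Hence $(N,w')$ is $(X\cup\{z\})$-ready. For a selector $P$ over $X$, the map $\pi$ sends the nodes selected in $N$ onto those selected in $M$, which gives item 1. A node $u$ in the layer $L_j$ of $N$ satisfies $z$ iff $\pi(u)\in F$, which gives item 2. ∎

### B.4 Proof of Lemma 4.5

We use induction on $j$, for all $X$ and all $X$-ready models at once. Item 1 holds for $j=0$ because $|D_0|=1$.

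*Item 1 for $j$ implies item 2 for $j$.* Suppose that $\mathtt{meet}_j(P,Q)$ holds, with witness $(N,w')$. In $N$, some node selected by $P$ and some node selected by $Q$ satisfy $z$. By item 1 they have the same value. By Lemma 4.3, this value lies in $\|P\|_M\cap\|Q\|_M$.

Conversely, let $s\in\|P\|_M\cap\|Q\|_M$, and mark $s$ with $z$ by Lemma 4.4. Both selectors still select a node of value $s$, so $P(z)$ and $Q(z)$ hold. Only nodes of value $s$ satisfy $z$ in $L_j$, so $\mathtt{same}_j(z)$ holds by item 1.

*Item 2 for $j$ implies item 1 for $j+1$.* Let $S=\|[x]_{j+1}\|_M$. By (compl) and (cons),
$$\|[x,\mathsf{val}]_j\|_M=\bigcup_{s\in S}s,\qquad\|[x,\neg\mathsf{val}]_j\|_M=\bigcup_{s\in S}(D_j\setminus s).$$
These two sets intersect iff $S$ has two distinct elements. ∎

### B.5 Proof of Lemma 4.6

We use induction on $\theta$. The atomic cases follow from Lemma 4.5, since $\|[y]_j\|_M=\{s_y\}$ for $y$ of sort $j$, and $\|[x,\mathsf{val}]_j\|_M=s_x$ for $x$ of sort $j+1$. The Boolean cases are immediate. Consider $\exists z\,\theta$, where $z$ has sort $j<m$.

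Suppose that $(\exists z\,\theta)^*$ holds, with witness $(N,w')$. In $N$, each $x\in X$ names an element, which is $s_x$ by Lemma 4.3. The variable $z$ names some $s\in D_j$. In particular, the layer $L_j$ of $N$ is non-empty, and hence so is $L_m$. By the induction hypothesis, $\theta$ is true when $z$ is assigned $s$.

Conversely, suppose that $\theta$ is true when $z$ is assigned $s$. Since $L_m\neq\emptyset$ and $j<m$, conditions (sub) and (compl) give $\|[\top]_j\|_M=D_j$. Mark $s$ with $z$. In the resulting model, $z$ names $s$, each $x\in X$ still names $s_x$, and $L_m$ is non-empty. By the induction hypothesis, this model satisfies $\theta^*$, so it witnesses $(\exists z\,\theta)^*$. ∎

### B.6 Proof of Lemma 4.7

Write $\mathrm{Top}(N)$ for $\|[\top]_m\|_N$.

*Claim.* If $(N,w')$ is $\{x\}$-ready and $x$ names $s$, then $N,w'\models\mathtt{next}(x)$ iff $s^+\in\mathrm{Top}(N)$.

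Let $N'$ witness $\mathtt{next}(x)$. By Lemma 4.3, $x$ still names $s$ in $N'$. By Lemma 4.6, $y$ names $s^+$. So $s^+\in\mathrm{Top}(N')\subseteq\mathrm{Top}(N)$, again by Lemma 4.3. Conversely, if $s^+\in\mathrm{Top}(N)$, then marking $s^+$ with $y$ gives a witness, by Lemmata 4.4–4.6. This proves the claim.

The conjunct $\mathsf E_m\top$ says that $\mathrm{Top}(M)\ne\emptyset$. It therefore suffices to show that the second conjunct of $\mathtt{compl}_m$ holds iff $\mathrm{Top}(M)$ is closed under $s\mapsto s^+$. As $h$ is not a node, we have $\mathrm{Peer}(h)\subseteq R_b(h)$.

*Case $G\neq\mathrm{Ag}$.* Let $(N,h')$ be any $\{x\}$-ready refinement of $(M,h)$. Since $b\notin G$, (forth) relates each member of $\mathrm{Peer}(h)$ to a member of $\mathrm{Peer}(h')$. The two have the same value by Lemma 4.2. With Lemma 4.3, this gives $\mathrm{Top}(N)=\mathrm{Top}(M)$.

By this equality and Lemma 4.4, the elements that $x$ names in such refinements are exactly those of $\mathrm{Top}(M)$. By the claim, the second conjunct says that no $s\in\mathrm{Top}(M)$ has $s^+\notin\mathrm{Top}(M)$.

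*Case $G=\mathrm{Ag}$.* Here $\mathcal C\subseteq\mathrm{K45}$. Let $u\in\mathrm{Peer}(h)$ and $s=\nu_m(u)$. By (I), $\mathrm{Peer}(u)=\mathrm{Peer}(h)$. So $(M,u)$ is $\emptyset$-ready and has the same layers as $(M,h)$. We show that
$$M,u\models\mathsf{new}\,x.\,\big(x\wedge\mathtt{name}(x)\wedge\mathtt{next}(x)\big)\iff s^+\in\mathrm{Top}(M).$$

In any $\{x\}$-ready refinement $(N,u')$ of $(M,u)$, the point $u'$ is a node, and so it belongs to the top layer $\mathrm{Peer}(u')$. Hence it is a code of height $m$, and its value is $s$ by Lemma 4.2.

If $(N,u')$ witnesses the left-hand side, then $u'$ satisfies $x$, so $x$ names $s$. The claim and Lemma 4.3 give $s^+\in\mathrm{Top}(N)\subseteq\mathrm{Top}(M)$.

Conversely, let $s^+\in\mathrm{Top}(M)$, and mark $s$ with $x$ in $(M,u)$. Then $u'$ satisfies $x$, the variable $x$ names $s$, and $\mathrm{Top}(N)=\mathrm{Top}(M)$. By the claim, $\mathtt{next}(x)$ holds.

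Letting $u$ range over $\mathrm{Peer}(h)$ concludes the proof. ∎

## C Proofs of Section 5

### C.1 Proof of Corollary 5.3

It remains to show that, for $\mathcal C=\mathrm{S5}$, the model $N$ of Appendix B.3 is isomorphic to a product of $M$ with an S5 action model.

For all $j$ and $s\in D_j$, the codes of height $j$ and value $s$ are defined by a quantifier-free formula. This follows by induction on $j$. Given such formulae for the finitely many values of one height, the four conditions and the value at the next height are expressed with Boolean connectives and diamonds. The size of these formulae is irrelevant, because they do not occur in $\varphi_\theta$. Hence the set $F$, the sets $S_i$ and the sets $f^{-1}(i)$ are all modally definable.

Take the events $(i,\kappa)$ with $0\le i\le3$ and $\kappa\in\{\text{live},\text{dead}\}$. The precondition of $(i,\kappa)$ defines the set of worlds $v\in S_i$ such that $(v,i)$ has status $\kappa$. Agent $a$ relates events with the same first component, and every other agent relates events with the same second component. The map $(v,(i,\kappa))\mapsto(v,i)$ is an isomorphism from the product to $N$. ∎
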